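\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\title[Counterexamples to O'Neil's Period-Index Problem]{A Short Construction of Counterexamples to O'Neil's Period-Index Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a homogeneous space of period $n$ and index $d$ under an elliptic curve $E/K$. O'Neil's problem asks for a lift of $[C]$ to $H^1(K,E[n])$ with period-index obstruction of order $d/n$. Shang and Niu showed that such a lift need not exist: over $\Q(\zeta_8)$, infinitely many elliptic curves each carry infinitely many homogeneous spaces of period $8$ and index $16$, all of whose lifts have obstruction of order $8$. We give a short proof of their theorem that needs no machine computation. We write down the required class at one place, globalize it with one auxiliary prime, and conclude by reciprocity. The same proof gives counterexamples over $\Q$, including some of period $4$.
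\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. A homogeneous space $C$ of $E$ determines a class $[C]\in H^1(K,E)$. The order of this class is the period $P(C)$. The degrees of the $K$-rational divisors on $C$ form a subgroup of $\Z$, whose positive generator is the index $I(C)$.

One always has $P(C)\mid I(C)$ \cite{LangTate}. The two numbers agree over local fields \cite{Lichtenbaum}, but they can differ over number fields \cite{Cassels,ClarkSharif,Sharif}. To compare them, one lifts $[C]$ through the Kummer sequence
\begin{equation}\label{kummer}
0\longrightarrow E(K)/nE(K)\xrightarrow{\ \kappa\ }H^1(K,E[n])\xrightarrow{\ \rho\ }H^1(K,E)[n]\longrightarrow0
\end{equation}
and applies O'Neil's obstruction map $Ob_n:H^1(K,E[n])\to\Br(K)$. For $n=P(C)$, O'Neil \cite{ONeil} obtained the bound
\begin{equation}\label{bound}
\frac{I(C)}{P(C)}\le\min_{\rho(\eta)=[C]}\operatorname{order}(Ob_n(\eta))
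\end{equation}
and asked whether it is always sharp. Clark and Sharif \cite[Section 2.4]{ClarkSharif} noted that it is sharp for squarefree $n$, and expected a negative answer in general. Shang and Niu confirmed this with the following theorem \cite[Theorem 1.1]{ShangNiu}, of which we give a new proof.

\begin{theorem}\label{mainthm}
Let $K=\Q(\zeta_8)$. There are an infinite set $\Omega\subset\Q$ and elliptic curves $E_\lambda/\Q$, $\lambda\in\Omega$, with pairwise distinct $j$-invariants and the following property. For each $\lambda\in\Omega$, there are infinitely many $[C]\in H^1(K,E_\lambda)$ such that
\[
P(C)=8,\qquad I(C)=16,
\]
and $Ob_8(\eta)$ has order exactly $8$ for every lift $\eta\in H^1(K,E_\lambda[8])$ of $[C]$.
\end{theorem}

As in \cite{ShangNiu}, the curves belong to the Tate--Kubert family \cite{Kubert}. We need only two properties of them, and both can be checked by hand. They are the hypotheses of the next theorem.

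\begin{theorem}\label{criterion}
Let $E$ be an elliptic curve over a number field $K$, let $n\ge4$ be a power of $2$, and put $L=K(E[n])$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E[2]\not\subset E(K)$;
\item some point $P\in E(K)$ does not lie in $2E(L)$.
\end{enumerate}
Then there are infinitely many $[C]\in H^1(K,E)$ such that $P(C)=n$, $I(C)=2n$, and every lift of $[C]$ to $H^1(K,E[n])$ has obstruction of order exactly $n$.
\end{theorem}

Our curves also satisfy (a) and (b) with $K=\Q$ and $n=4$. So \eqref{bound} can be strict over $\Q$, and at the smallest period that is not squarefree.

Here is the idea. Following Shang and Niu, we look for a class $\eta$ with
\begin{equation}\label{key}
2Ob_n(\eta)=T(\eta,\kappa(P)),
\end{equation}
where $T$ is the Tate pairing, and we detect the order of the obstructions at a place $v$ with $E(K)\subset2E(K_v)$. They choose $v$ by means of a central commutator in a large Galois group, which they determine by Magma computations and Hilbert irreducibility. They then build a first class using the Hasse norm theorem and \'etale cohomology, and correct it by a character to reach \eqref{key}. These steps become unnecessary if $\eta$ is allowed to ramify at one more place $w$. We can then prescribe $\eta$ freely at $v$ and make it vanish at the bad places. The identity \eqref{key} holds locally away from $w$ by construction, and hence globally by reciprocity, without any information about $w$. To find $v$, it is enough to take a Frobenius element of the form $g^2$.

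\subsection{Organization of the paper}
Section 2 recalls the obstruction map and verifies (a) and (b) for our curves. Section 3 constructs $\eta$ and computes the obstructions. Section 4 deduces both theorems.

\subsection{Acknowledgments}
Theorem \ref{mainthm}, the choice of family, the identity \eqref{key} and the role of the place $v$ are due to Shang and Niu, although no result of \cite{ShangNiu} is used below. Classes supported at two places, their construction by corestriction from $K(E[n])$, and the device of making $E(K)$ locally divisible come from Clark and Sharif \cite{ClarkSharif} and Sharif \cite[Sections 3 and 4]{Sharif}. Lemma \ref{global} is a variant of their construction. Handling one auxiliary prime by reciprocity is classical; compare \cite[Chapter III, Section 2.2]{SerreCA}.

\section{On the period-index obstruction map}

\subsection{Period-index obstruction map and Tate pairing}
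Write $G_F$ for the absolute Galois group of a field $F$. Each homogeneous space $C$ of $E/K$ gives an exact sequence of abelian groups
\begin{equation}\label{pic}
0\longrightarrow\Pic(C)\longrightarrow\Pic(C_{\overline K})^{G_K}\xrightarrow{\ \delta_C\ }\Br(K).
\end{equation}
Thus an invariant divisor class $D$ contains a $K$-rational divisor if and only if $\delta_C(D)=0$. The group $H^1(K,E[n])$ classifies the pairs $(C,D)$ in which $D$ is an invariant divisor class of degree $n$, and in these terms
\[
\rho(C,D)=[C],\qquad Ob_n(C,D)=\delta_C(D);
\]
see \cite[Section 2.1]{ClarkSharif}. From now on we write $Ob$ for $Ob_n$.

For $F=K$ or a completion of $K$, the cup product and the Weil pairing $e_n$ define a symmetric bilinear pairing
\[
T:H^1(F,E[n])\times H^1(F,E[n])\longrightarrow H^2(F,\mu_n)=\Br(F)[n],
\]
which commutes with localization. We use the following standard properties, due to Zarhin \cite{Zarhin} and O'Neil \cite{ONeil}; see also \cite[Sections 2.1 and 2.2]{ClarkSharif}.

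\begin{proposition}\label{quadratic}
The map $Ob$ takes values in $\Br(K)[n]$ and vanishes on $\kappa(E(K))$. For all $\xi,\eta\in H^1(K,E[n])$,
\[
Ob(\xi+\eta)=Ob(\xi)+Ob(\eta)+T(\xi,\eta),\qquad 2Ob(\eta)=T(\eta,\eta).
\]
\end{proposition}

By \eqref{kummer}, the lifts of $\rho(\eta)$ are the classes $\eta+\kappa(R)$ with $R\in E(K)$. Their obstructions are
\begin{equation}\label{lifts}
Ob(\eta+\kappa(R))=Ob(\eta)+T(\eta,\kappa(R)).
\end{equation}

\subsection{The Tate--Kubert family}
Put $A=(\lambda-1)^4-8\lambda^2$ and $B=16\lambda^4$, and consider the curve and point
\[
E_\lambda:\ y^2=x(x^2+Ax+B),\qquad P=\bigl(4\lambda,\,4\lambda(\lambda^2-1)\bigr).
\]
This is a model of the Tate--Kubert family with a point of order $8$, but the order of $P$ will play no role. We have
\[
A^2-4B=(\lambda-1)^4(\lambda+1)^2(\lambda^2-6\lambda+1),\qquad
j(E_\lambda)=\frac{256(A^2-3B)^3}{B^2(A^2-4B)}.
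\]

\begin{proposition}\label{family}
Let $\lambda$ be an odd prime with $\lambda\equiv2\pmod{17}$. Then $j(E_\lambda)$ has $\lambda$-adic valuation $-8$. Moreover, $E_\lambda$ and $P$ satisfy \textup{(a)} and \textup{(b)} for every subfield $K\subset\Q(\zeta_8)$ and for $n\in\{4,8\}$.
\end{proposition}

\begin{proof}
The first claim holds because $A\equiv1\pmod\lambda$ and $B$ has valuation $4$.

The field $K$ embeds in $\Q_{17}$, and $\lambda^2-6\lambda+1\equiv10$ is not a square modulo $17$. So $A^2-4B$ is not a square in $K$, which gives (a).

Modulo $\lambda$ the equation becomes $y^2=x^2(x+1)$, so the reduction is split multiplicative. By Tate's uniformization \cite[Chapter V, Theorems 3.1 and 5.3]{Sil2}, there is a Galois-equivariant isomorphism $E_\lambda(\overline{\Q}_\lambda)\cong\overline{\Q}_\lambda^\times/q^{\Z}$, where $q\in\Q_\lambda$ has the same valuation as $1/j(E_\lambda)$, namely $8$. Hence
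\[
\Q_\lambda(E_\lambda[8])=\Q_\lambda(\zeta_8,q^{1/8})
\]
is unramified over $\Q_\lambda$. Since $\Q(E_\lambda[8])$ contains $\zeta_8$, it contains $L$. Thus $\lambda$ is unramified in $L$, and $x(P)=4\lambda$ is not a square in $L$. But if $P=2(x_0,y_0)$ in $E_\lambda(L)$, the duplication formula would give
\[
x(P)=\Bigl(\frac{x_0^2-B}{2y_0}\Bigr)^2.
\]
This proves (b).
\end{proof}

\section{Construction of the Cohomology Classes}

Let $K$, $E$, $n$, $L$ and $P$ be as in Theorem \ref{criterion}. The Weil pairing shows that $\mu_n\subset L$; in particular, $L$ has no real place. Let $S$ consist of the Archimedean places of $K$, the places above $2$, and the places of bad reduction of $E$. The localization of a class $\eta$ at a place $u$ is denoted by $\eta_u$.

Put $H=K([n]^{-1}E(K))$. This is a finite Galois extension of $K$ that contains $L$ and is unramified outside $S$ \cite[Chapter VIII, Section 1]{Sil}. So the module $E[n]$ and all the classes $\kappa(R)$, $R\in E(K)$, are unramified outside $S$.

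We first use (b) to solve the problem locally.

\begin{lemma}\label{local}
There are infinitely many places $v\notin S$ that split completely in $L$ and have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $R\in E(K)$, the class $\kappa(R)_v$ lies in $2H^1(K_v,E[n])$.
\item There is a class $\xi\in H^1(K_v,E[n])$ such that $\frac n2\xi$ is ramified and
\[
T(\xi,\xi)=T(\xi,\kappa(P)_v)\quad\text{has order exactly }n/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R\in E(K)$ choose $R'\in E(H)$ with $nR'=R$. The cocycle $\kappa_R(\sigma)=\sigma R'-R'$ represents $\kappa(R)$ and restricts to a homomorphism $\Gal(H/L)\to E[n]$. By (b), the point $\frac n2P'$ is not defined over $L$, so some $g\in\Gal(H/L)$ moves it. This says that $Q=\kappa_P(g)$ has order $n$.

By the Chebotarev density theorem, infinitely many places $v\notin S$ lie below a place of $H$ with Frobenius element $g^2$. We localize using that place of $H$. Since $g^2$ fixes $L$, the place $v$ splits completely in $L$, and $H^1(K_v,E[n])=\Hom(G_{K_v},E[n])$. Let $\psi:G_{K_v}\to\Z/n\Z$ be the unramified character that sends Frobenius to $1$. From $\kappa_R(g^2)=2\kappa_R(g)$ we get
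\[
\kappa(R)_v=2\psi\cdot\kappa_R(g),\qquad\text{and in particular}\qquad\kappa(P)_v=2\psi Q.
\]
This proves (i).

Choose $Q^*\in E[n]$ such that $\zeta=e_n(Q,Q^*)$ has order $n$. Let $\varpi$ be a uniformizer of $K_v$, and write its Kummer character $G_{K_v}\to\mu_n$ as $\zeta^\chi$, with $\chi:G_{K_v}\to\Z/n\Z$. Set
\[
\xi=\psi Q+\chi Q^*.
\]
The character $\chi$ maps inertia onto $\Z/n\Z$, so $\frac n2\xi$ is ramified. The class $\theta=T(\psi Q,\chi Q^*)$ is the cup product of $\psi$ with the Kummer class of $\varpi$. It has invariant $\pm1/n$ \cite[Chapter XIV, Proposition 3]{Serre}, and hence order $n$. Since $e_n$ is alternating, $T(\psi Q,\psi Q)=T(\chi Q^*,\chi Q^*)=0$. Therefore
\[
T(\xi,\xi)=2\theta=T(\xi,2\psi Q),
\]
which proves (ii).
\end{proof}

Next we use (a) to globalize an arbitrary local class.

\begin{lemma}\label{global}
Let $v\notin S$ split completely in $L$, and let $\xi\in H^1(K_v,E[n])$. There are a class $\eta\in H^1(K,E[n])$ and a place $w\notin S\cup\{v\}$ such that $\eta_v=\xi$, $\eta_u=0$ for all $u\in S$, and $\eta$ is unramified outside $S\cup\{v,w\}$.
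\end{lemma}

\begin{proof}
By (a), there are $X\in E[n]$ and $\sigma\in\Gal(L/K)$ such that $\frac n2X$ and $\frac n2\sigma X$ are distinct points of order $2$. Then $X$ and $\sigma X$ generate $E[n]/2E[n]$, and hence $E[n]$. So $1\mapsto X$ defines a surjection of $G_K$-modules
\[
f:M=(\Z/n\Z)[\Gal(L/K)]\longrightarrow E[n].
\]
The module $M$ is induced from the $G_L$-module $\Z/n\Z\cong\mu_n$. Shapiro's lemma and Kummer theory therefore give
\[
H^1(F,M)=(L\otimes_KF)^\times/(L\otimes_KF)^{\times n},
\]
functorially in the field extension $F/K$. The group $G_{K_v}$ acts trivially on $M$ and on $E[n]$, and $E[n]$ is free over $\Z/n\Z$. Thus $f$ has a $G_{K_v}$-equivariant section, and $\xi=f_*(\beta)$ for some $\beta\in H^1(K_v,M)$.

Let $\Sigma$ be the set of finite places of $L$ above $S\cup\{v\}$. By weak approximation, there is $b\in L^\times$ that maps to $\beta$ and is an $n$-th power at all places above $S$. Choose a modulus $\mathfrak m$ with support $\Sigma$, so large that every $c\equiv1\pmod{\mathfrak m}$ is an $n$-th power at all places of $\Sigma$. Let $\mathfrak b$ be the part of the fractional ideal $(b)$ prime to $\Sigma$. By Dirichlet's theorem, every ray class modulo $\mathfrak m$ contains a prime ideal \cite[Chapter VII, Theorem 13.2]{Neukirch}. So there is $c\in L^\times$ with $c\equiv1\pmod{\mathfrak m}$ such that $\mathfrak q=c\mathfrak b$ is prime.

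Put $\eta=f_*(bc)$, and let $w$ be the place of $K$ below $\mathfrak q$. The choices of $b$ and $\mathfrak m$ give $\eta_v=\xi$ and $\eta_u=0$ for $u\in S$; at the Archimedean places this holds because $L$ has no real place. If $u\notin S\cup\{v,w\}$, then $u\nmid n$ and $bc$ is a unit at all places above $u$. Hence $bc$ is an $n$-th power in $L\otimes_KK_u^{\mathrm{nr}}$, where $K_u^{\mathrm{nr}}$ is the maximal unramified extension of $K_u$. So $\eta_u$ is unramified.
\end{proof}

\subsection{Calculation of the obstructions}
Take $v$ and $\xi$ from Lemma \ref{local}, and then $\eta$ and $w$ from Lemma \ref{global}.

\begin{proposition}\label{obstruction}
The class $\eta$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $R\in E(K)$, the class $Ob(\eta+\kappa(R))$ has order exactly $n$.
\item $Ob(\eta)+Ob(\eta-\kappa(P))=0$.
\end{enumerate}
\end{proposition}

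\begin{proof}
(i) Proposition \ref{quadratic} and \eqref{lifts} give
\[
\tfrac n2\,Ob(\eta+\kappa(R))=\tfrac n4\,T(\eta,\eta)+\tfrac n2\,T(\eta,\kappa(R)).
\]
At $v$, the first term on the right is nonzero by Lemma \ref{local}(ii), and the second is zero by Lemma \ref{local}(i). So $Ob(\eta+\kappa(R))$ is killed by $n$ but not by $n/2$.

(ii) By the same formulas, the sum equals
\[
2Ob(\eta)-T(\eta,\kappa(P))=T(\eta,\eta-\kappa(P)).
\]
This class vanishes at $v$ by Lemma \ref{local}(ii), and at each $u\in S$ because $\eta_u=0$. At $u\notin S\cup\{v,w\}$ both arguments are unramified, so their pairing is inflated from
\[
H^2(\Gal(K_u^{\mathrm{nr}}/K_u),\mu_n)=H^2(\widehat{\Z},\mu_n)=0.
\]
Thus all its local invariants vanish, except possibly the one at $w$. By the Brauer--Hasse--Noether theorem, the local invariants of a class in $\Br(K)$ sum to zero and determine the class \cite[Theorem 8.1.17]{NSW}. Hence the class is zero.
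\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{criterion}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $v$ and $\eta$ be as in Proposition \ref{obstruction}, and put $[C]=\rho(\eta)$. By part (i) of that proposition, every lift of $[C]$ has obstruction of order exactly $n$.

The class $\frac n2\eta$ is ramified at $v$, so it does not lie in $\kappa(E(K))$. Hence $\frac n2[C]\ne0$, and $P(C)=n$.

The lifts $\eta$ and $\eta-\kappa(P)$ correspond to invariant divisor classes $D$ and $D'$ of degree $n$ on $C$. Proposition \ref{obstruction}(ii) says that $\delta_C(D+D')=0$. By \eqref{pic}, the curve $C$ has a $K$-rational divisor of degree $2n$, so $n\mid I(C)\mid2n$. A $K$-rational divisor of degree $n$ would give a lift with trivial obstruction, and there is no such lift. Therefore $I(C)=2n$.

Finally, every lift of $[C]$ is ramified at $v$, whereas a class in $H^1(K,E[n])$ is ramified at only finitely many places. So a given $[C]$ arises from only finitely many $v$. Since Lemma \ref{local} provides infinitely many $v$, we obtain infinitely many $[C]$.
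\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
There are infinitely many odd primes $\lambda\equiv2\pmod{17}$. By Proposition \ref{family}, each of them divides the denominator of $j(E_\lambda)$, so these curves have infinitely many different $j$-invariants. Let $\Omega$ contain one such prime for each $j$-invariant that occurs. For every $\lambda\in\Omega$, Proposition \ref{family} allows us to apply Theorem \ref{criterion} to $E_\lambda$ with $K=\Q(\zeta_8)$ and $n=8$.
\end{proof}

\end{document}
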